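\documentclass[prl,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\<{\langle}
\def\>{\rangle}
\begin{document}

\title{Phase estimation with noisy detectors at logarithmic photon cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detection loss in an interferometer can be compensated by amplifying the
signal after the sample. However, to recover all but a fraction
$\epsilon$ of the quantum Fisher information, the amplifier must send
about $1/(4\eta\epsilon)$ photons to a detector of efficiency $\eta$. We
show that no Gaussian preamplifier can do better. Here we describe a
receiver that reaches the same accuracy with $\ln(1/\epsilon)/(4\eta)$
photons: it recirculates the signal through a low-gain amplifier and
subtracts, at each pass, the part already measured. With photon counters
it needs $\ln(1/\epsilon)$ counts, local oscillator included. With
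homodyne detectors it measures a quadrature of any probe, and as the
number of passes grows its added noise approaches the exact minimum
allowed to any quantum receiver with the same photon budget.
\end{abstract}

\maketitle

In microscopy, in spectroscopy and in the search for gravitational waves,
an optical phase $\phi$ must be estimated from a limited amount of light.
The quantum Fisher information $I^q$ of the probe leaving the sample
bounds the error per run, $\delta\phi\geq(I^q)^{-1/2}$ \cite{Hels}. A real
receiver falls short of this bound by a \emph{deficit} $\epsilon$, defined
by $\delta\phi^{-2}=(1-\epsilon)I^q$. For a coherent probe sent directly
to detectors of efficiency $\eta$, one has at best $\epsilon=1-\eta$.

Phase-sensitive amplification before the detectors reduces the deficit
\cite{Cave,Leon}. Spagnolo \emph{et al.} \cite{Spag} showed that an optical
parametric amplifier (OPA) of high gain $g$ restores the standard quantum
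limit (SQL) of a coherent probe. Their Eq.~(1) is equivalent to
\begin{equation}\label{old}
\epsilon=\frac{1-\eta}{1-\eta+\eta e^{2g}} .
\end{equation}
The method has since been extended to squeezed probes and to SU(1,1) and
cavity interferometers \cite{Manc,Fras,Koro}, again with a residual noise
proportional to $e^{-2g}$. Since the OPA emits at least $\sinh^2g$
photons, each further digit of accuracy requires ten times more light,
which the pump must supply and the detector must accept without
saturating. General control operations can also undo detection noise
\cite{Len,Zhou}, and errors exponentially small in the number of detector
uses are known in finite dimension \cite{Lind,Byrn}. In optics, those
constructions call for non-Gaussian gates.

Here we obtain a deficit that is exponentially small in the number of
photons, using only parametric amplifiers, linear optics and the noisy
detectors themselves. We also prove that the exponent is optimal for
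homodyne detection. The receiver combines two known ideas. One is the
repeated quantum nondemolition (QND) measurement of a quadrature
\cite{Yurk,Benc}; single QND measurements followed by a displacement and
a squeezer were studied in \cite{Pari}. The other is the
Schalkwijk--Kailath feedback code \cite{Scha}, in which a sender
repeatedly transmits the amplified error of the recipient's estimate. In
our case the message is the quadrature of the probe, and the noisy channel
is the detector. All derivations are in the Supplementary Material.

\textbf{\textit{Theory}} -
We use $x=a+a^\dag$ and $p=-i(a-a^\dag)$, so that the vacuum has unit
variance. A detector is modeled by a loss $1-\eta$, with $0<\eta<1$,
followed by an ideal measurement. The loss channel may add a thermal
background of $n_b$ photons at its output; $n_b=0$ unless stated
otherwise. The cost $E$ is the total mean number of photons sent toward
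the detectors in one run, counted before the loss. For photon counters,
$E$ includes any local oscillator (LO). For homodyne detection, the strong
LO is regarded as part of the detector.

Let the probe, after the sample, be in any state with $\<x^2\>\leq V$.
It makes $K$ passes through a loop, each consisting of three steps.

(i) A QND gate copies the signal onto a meter mode prepared in the vacuum,
$X\to X+\kappa x$. We set $n=\kappa^2V/4$.

(ii) The meter is mixed with an LO of real amplitude $b$ on a balanced
beam splitter. Two counters record the photon-number difference $D$,
giving the reading $y=D/(\eta b\kappa)$.

(iii) The signal is displaced and amplified,
$x\to\sqrt G\,(x-wy)$, with $w=1-1/G$ and
\begin{equation}\label{G}
G=1+\frac{4\eta^2nb^2}{\eta(1+2n_b)(n+b^2)+2n_b(1+n_b)} .
\end{equation}

The subtraction exactly offsets the gain, so that $\<x^2\>\leq V$ at every
pass. The cost therefore grows linearly with $K$, while the total gain
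$G^K$ grows exponentially. A fixed linear combination $\tilde x$ of the
readings satisfies
\begin{equation}\label{nu}
\<\tilde x\>=\<x\>,\quad
\<\tilde x^2\>\leq\<x^2\>+\nu,\quad
\nu=\frac{V}{G^K-1}.
\end{equation}
If step (ii) is a homodyne measurement, then $G=1+4\eta n$, and
$\tilde x$ equals $x$ plus independent Gaussian noise of variance $\nu$.
The whole loop then acts as a homodyne detector of efficiency
$1/(1+\nu)$, also for mixed and non-Gaussian probes.

To estimate $\phi$, we null the mean of $x$ at the working point and
take $V$ equal to its variance $\Delta x^2$. Equation~(\ref{nu}) gives
\begin{equation}\label{sens}
\delta\phi^{-2}\geq(1-G^{-K})\,|\partial_\phi\<x\>|^2/\Delta x^2 .
\end{equation}
We call a probe \emph{linear} if it is Gaussian and its covariance does
not depend on $\phi$. The coherent probe of \cite{Spag} is linear at every
amplitude. For a linear probe a suitable quadrature carries all of $I^q$,
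so that $\epsilon\leq G^{-K}$. Choosing $b^2=n$ for the counters, we find
\begin{align}
\epsilon&\leq(1+\eta E/K)^{-K}\to e^{-\eta E}
&&\text{(counters)},\label{cnt}\\
\epsilon&\leq(1+4\eta E/K)^{-K}\to e^{-4\eta E}
&&\text{(homodyne)},\label{hom}
\end{align}
where the limits are for $K\to\infty$ at fixed $E$. Two passes already
improve the $1/E$ law of Eq.~(\ref{old}) to $1/E^2$. The cost does not
depend on the brightness of the probe.

Equation~(\ref{sens}) also applies below the SQL. Consider a
phase-squeezed probe of amplitude $\alpha$ and squeezing $r$, crossing a
sample of transmission $\xi$. Its ideal homodyne sensitivity
$4\xi\alpha^2/(1-\xi+\xi e^{-2r})$ is recovered up to the same factor
$1-G^{-K}$. For $\xi=1$ and $\alpha^2=\sinh^2r=N/2$, this gives the
Heisenberg scaling $\delta\phi^{-2}\geq4(1-G^{-K})N^2$.

\textbf{\textit{Efficiency of the phase estimation}} -
We compare the loop with three classes of receivers.

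The first consists of all Gaussian preamplifiers without feedback, with
any number of modes and ancillas, and with \emph{any} measurement after
the loss. For every linear probe they obey
\begin{equation}\label{open}
\epsilon\geq\frac{1-\eta}{1-\eta+\eta e^{2g}}
\geq\frac{1-\eta}{1+\eta+4\eta E},\quad \sinh^2g=E .
\end{equation}
Thus Eq.~(\ref{old}) is the best possible law in this class, and both
(\ref{cnt}) and (\ref{hom}) beat the entire class exponentially. Nulling
the carrier in advance does not help, since displacements are already
allowed in Eq.~(\ref{open}).

The second class consists of all adaptive Gaussian receivers with
homodyne detectors. Each operation may now depend, in any way, on the
earlier outcomes. For every linear probe and $K$ detected modes we prove
\begin{equation}\label{adapt}
\epsilon\geq\max\Big\{(1-\eta)^2e^{-4\eta E},\
\Big(\frac{1-\eta}{1+\eta+4\eta E/K}\Big)^{K}\Big\}.
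\end{equation}
Hence the power $E^{-K}$ in Eq.~(\ref{hom}) is optimal for each $K$. The
least cost $E_{\min}$ of a deficit $\epsilon$, with $K$ unrestricted,
satisfies
\begin{equation}\label{gap}
0\leq\frac{\ln(1/\epsilon)}{4\eta}-E_{\min}
\leq\frac{1}{2\eta}\ln\frac1{1-\eta}.
\end{equation}
For poor detectors the right-hand side tends to half a photon.

The third class allows arbitrary adaptive quantum operations, including
non-Gaussian ones, provided that the estimate is formed from the detector
outcomes. Suppose such a receiver is unbiased for $x$. Suppose also that,
whenever $\<x^2\>\leq V$, it adds noise at most $\nu$ and costs at most
$E$. Then
\begin{equation}\label{univ}
\nu\geq\frac{V}{e^{2C\eta E}-1}.
\end{equation}
Here $C=2$ for homodyne detectors, and $C=\ln(1+1/n_b)$ for any
single-mode detectors with background $n_b>0$. For homodyne detectors
Eq.~(\ref{nu}) converges to this bound, so $V/(e^{4\eta E}-1)$ is the
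\emph{exact} infimum of the added noise. For counters with background,
Eqs.~(\ref{nu}) and (\ref{univ}) show that the least cost is of order
$\eta^{-1}\ln(V/\nu)$, with constants that depend on $n_b$.

The working point need not be known in advance. Let $\phi$ be completely
unknown, let $\xi<1$, and let $N$ photons on average probe the sample. A
two-stage protocol with homodyne detectors attains, uniformly in $\phi$,
\begin{equation}\label{glob}
\delta\phi^2\leq\frac{1-\xi+o(1)}{4\xi N},\quad
E\leq\frac{\ln N+O(\ln\ln N)}{4\eta}.
\end{equation}
This error matches the limit $I^q\leq4\xi N/(1-\xi)$ set by the sample
loss alone \cite{Esch}, which squeezed light is known to approach with
ideal detectors \cite{Demk}. The leading term of the cost is optimal. For
a uniformly distributed phase, every probe and every quantum receiver with
homodyne detectors obey
\begin{equation}\label{globlow}
\delta\phi^2\geq(2\pi/e)\,e^{-4\eta E}.
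\end{equation}

\textbf{\textit{Proposed setup}} -
The QND gate is the two-polarization OPA of \cite{Spag}, operated at
$\sinh g=\kappa/2$ between two polarization rotations. The loop also needs
a single-mode OPA, a displacement locked to the phase reference, and a
delay long enough for the feedback. At fixed $n$ and $b$, neither the gain
per pass nor the energy stored in the loop grows as $\epsilon\to0$. Loss
inside the loop does not accumulate with $K$. A loss $\ell$ per pass leaves
a noise floor of at most $\ell/(G'-1)$, where $G'=(1-\ell/V)G$ is assumed
to exceed one. As with an ordinary preamplifier, the first stage
dominates this floor.

As an example, take $\epsilon=10^{-3}$ and a lossless loop. For
$\eta=1/2$, as in \cite{Fras}, Eq.~(\ref{open}) demands about 250 photons.
Ten passes with $G\simeq2$ need 5. For $\eta=3.48\times10^{-5}$, as in
\cite{Spag}, Eq.~(\ref{open}) demands $7\times10^6$ photons. The limit in
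Eq.~(\ref{cnt}) is $2\times10^5$, that is, about seven counts.

\textbf{\textit{Conclusions and perspectives}} -
Feedback lowers the photon cost of compensating detection loss from
$1/\epsilon$ to $\ln(1/\epsilon)$, and we have determined the optimal rate
for homodyne detectors. The results are theoretical, and the price of the
scheme is that the pulse must be stored during the feedback. The best
constant for photon counters remains open. For counters with feedback and
no background we have no lower bound, so an even smaller cost is not
excluded there.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

Section~\ref{s:state} follows the probe through one pass, and
Sec.~\ref{s:sens} derives the sensitivity of the loop.
Sections~\ref{s:open}, \ref{s:adapt} and \ref{s:univ} prove the lower
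bounds for the three classes of receivers. Section~\ref{s:glob} gives the
two-stage protocol for an unknown phase, and Sec.~\ref{s:loop} treats the
energy and the loss in the loop. The published results used in the proofs
are stated in the Appendix. Every receiver uses its detectors a finite
number of times.

\section{State evolution}\label{s:state}

Let $X,P$ be the quadratures of the meter. The gate
$U=\exp(-i\kappa xP/2)$ maps
\begin{equation}
X\to X+\kappa x,\qquad p\to p-\kappa P,
\end{equation}
and leaves $x$ and $P$ unchanged. On $(x,X)$ it acts as a shear, with
singular values $e^{\pm g}$ given by $2\sinh g=\kappa$. The singular value
decomposition therefore writes $U$ as a rotation of the two modes, a pair
of opposite single-mode squeezers, and a second rotation. This is the
setup described in the main text.

The gate is diagonal in $x$. For $x=u$, it prepares the meter in a
coherent state of amplitude $\kappa u/2$. A reading $y$ thus multiplies
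the density $\<u|\rho|u\>$ of the signal by the likelihood of $y$ given
$u$. Step (iii) then translates and dilates this density. Off-diagonal
elements of $\rho$ never enter. For every input state, the readings have
exactly the statistics of the classical process
\begin{equation}\label{rec}
u_{k+1}=\sqrt G\,(u_k-wy_k),\qquad k=0,\dots,K-1,
\end{equation}
in which $u_0$ has density $\<u|\rho|u\>$, and $y_k$ depends on the past
only through $u_k$.

Given $u_k=u$, the counters receive independent coherent states of
amplitudes $(b\pm\kappa u/2)/\sqrt2$. A coherent state of amplitude
$\gamma$ yields a count with mean $\eta|\gamma|^2+n_b$ and variance
$\eta|\gamma|^2(1+2n_b)+n_b(1+n_b)$. Hence $D$ has mean $\eta b\kappa u$.
The error $e_k=y_k-u_k$ has conditional mean zero and conditional variance
$R(u_k^2)$, where
\begin{equation}\label{R}
R(t)=\frac{\eta(1+2n_b)(b^2+\kappa^2t/4)+2n_b(1+n_b)}{(\eta b\kappa)^2}.
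\end{equation}
A homodyne detector instead returns $\sqrt\eta\,\kappa u$ plus a standard
Gaussian variable. We then define $y$ by dividing by $\sqrt\eta\,\kappa$.
The $e_k$ are independent Gaussian variables, independent of $u_0$, with
variance $R=1/(\eta\kappa^2)$.

In both cases $R$ is affine and nondecreasing, and the gain was chosen so
that
\begin{equation}\label{RV}
R(V)=V/(G-1).
\end{equation}

\section{Sensitivity of the protocol}\label{s:sens}

Since $w=1-1/G$, Eq.~(\ref{rec}) can be written as
\begin{equation}\label{rec2}
u_{k+1}=G^{-1/2}\big[u_k-(G-1)e_k\big].
\end{equation}
Because $R$ is affine, the second moments $m_k=\<u_k^2\>$ obey the closed
recursion
\begin{equation}
m_{k+1}=\big[m_k+(G-1)^2R(m_k)\big]/G .
\end{equation}
The right-hand side increases with $m_k$, and by Eq.~(\ref{RV}) it equals
$V$ when $m_k=V$. Therefore $m_0\leq V$ implies $m_k\leq V$ for all $k$.
Each meter then carries $\kappa^2m_k/4\leq n$ photons on average. The cost
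is at most $K(n+b^2)$ with counters, and at most $Kn$ with homodyne
detectors.

Define
\begin{equation}
\hat x=w\sum_{k=0}^{K-1}G^{-k/2}y_k,\qquad
\tilde x=\frac{\hat x}{1-G^{-K}} .
\end{equation}
Iterating Eq.~(\ref{rec}) gives $\hat x=u_0-G^{-K/2}u_K$. Iterating
Eq.~(\ref{rec2}) gives $u_K=G^{-K/2}[u_0-(G-1)\sum_kG^{k/2}e_k]$.
Together they yield
\begin{equation}\label{xt}
\tilde x=u_0+\frac{G-1}{G^K-1}\sum_{k=0}^{K-1}G^{k/2}e_k .
\end{equation}
Each $e_k$ has mean zero given $u_0$ and the earlier errors. Hence
$\tilde x$ is unbiased for every input with finite $\<x^2\>$, and the
terms in Eq.~(\ref{xt}) are uncorrelated. For $m_0\leq V$ we have
$\<e_k^2\>=R(m_k)\leq V/(G-1)$, and so
\begin{equation}
\<\tilde x^2\>-\<x^2\>\leq
\Big(\frac{G-1}{G^K-1}\Big)^2\frac{V}{G-1}\,\frac{G^K-1}{G-1}
=\frac{V}{G^K-1}.
\end{equation}
This proves Eq.~(\ref{nu}). With homodyne detectors the sum in
Eq.~(\ref{xt}) is Gaussian and independent of $u_0$, and its variance
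attains this bound for every input.

At the working point, $\<x\>=0$ and $V=\Delta x^2$. The locally unbiased
estimator proportional to $\tilde x$ has
$\delta\phi^2\leq(V+\nu)/|\partial_\phi\<x\>|^2$. Since
$V/(V+\nu)=1-G^{-K}$, this is Eq.~(\ref{sens}).

Now consider a linear probe with quadrature vector $\mathbf r$, mean
$\mu(\phi)$ and covariance $\Sigma_0$. Write $\mu'=\partial_\phi\mu$. The
observable $\mu'^T\Sigma_0^{-1}\mathbf r$ has both slope and variance
equal to $I^q$, by Eq.~(\ref{qfi}). Passive optics turns it into a
multiple of the $x$ quadrature of one mode. For that quadrature,
$|\partial_\phi\<x\>|^2/\Delta x^2=I^q$, so $\epsilon\leq G^{-K}$.

With counters and $n_b=0$, the choice $n=b^2=E/(2K)$ gives $G=1+\eta E/K$.
With homodyne detectors, $n=E/K$ gives $G=1+4\eta E/K$. These are
Eqs.~(\ref{cnt}) and (\ref{hom}). With background, the choice
$n=b^2=1/\eta$ gives $G=1+2/(1+3n_b+n_b^2)$. Added noise at most $\nu$ is
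then reached at cost
\begin{equation}
E\leq\frac2\eta\Big\lceil\frac{\ln(1+V/\nu)}{\ln G}\Big\rceil .
\end{equation}

\section{Quantum Fisher information without feedback}\label{s:open}

Let a Gaussian channel map a linear probe to the modes that are sent to
the detectors. Let $\Sigma$ be their covariance, $\lambda$ its largest
eigenvalue, and $m$ the derivative of their mean. The quantum Fisher
information cannot increase under a channel, so $m^T\Sigma^{-1}m\leq I^q$.
After the loss it equals
\begin{equation}
\eta\,m^T(\eta\Sigma+1-\eta)^{-1}m
\leq\frac{\eta\lambda}{\eta\lambda+1-\eta}\,I^q .
\end{equation}
The eigenvector of $\lambda$ defines a quadrature of one normalized mode.
The conjugate quadrature has variance at least $1/\lambda$, so this mode
alone holds at least $(\lambda+1/\lambda-2)/4$ photons. Therefore
$\lambda\leq e^{2g}\leq4E+2$, where $\sinh^2g=E$. The quantum
Cram\'er--Rao bound gives Eq.~(\ref{open}) for every measurement. For a
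coherent probe, its first inequality is attained by nulling the carrier,
amplifying the signal quadrature once, and homodyning.

\section{Classical Fisher information for adaptive Gaussian receivers}
\label{s:adapt}

At step $k=1,\dots,K$ the receiver applies a Gaussian channel to the modes
it holds, and hands one mode to a homodyne detector. The channel may be
any function of the earlier outcomes and of random numbers that do not
depend on $\phi$. We absorb the LO phase into the channel. By the
\emph{setting} of a step we mean its channel with the displacement
removed. Let $Y_k,Q_k$ be the quadratures of the $k$th detected mode after
the loss, with $Y_k$ the measured one.

\subsection{Fixed settings}

Suppose first that the settings are fixed and there are no displacements.
The $K$ detected modes are then jointly Gaussian, with
$[Y_j,Q_k]=2i\delta_{jk}$. Let $\Gamma$ be the covariance of the outcome
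vector $Y$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_K\geq1-\eta$.
Let $m$ be the derivative of its mean. The Fisher information is
$F=m^T\Gamma^{-1}m$.

With lossless detectors the same receiver would give the information
$m^T[\Gamma-(1-\eta)]^{-1}m$, which cannot exceed $I^q$. Comparing the two
expressions in the eigenbasis of $\Gamma$, we get
\begin{equation}\label{lam}
1-F/I^q\geq(1-\eta)/\lambda_1 .
\end{equation}
A small deficit thus requires one very large eigenvalue.

With feedback, however, the cost is controlled only by the
\emph{conditional} variances. We define
\begin{equation}
A_k=\mathrm{Var}(Y_k|Y_1,\dots,Y_{k-1}),\quad
B_k=\mathrm{Var}(Q_k|Y_1,\dots,Y_{k-1}),\quad
S=\sum_k(A_k+B_k-2),
\end{equation}
and we bound $\lambda_1$ in terms of $S$. Gaussian conditioning gives
$\det\Gamma=\prod_kA_k$.

Let $Q'_k$ be $Q_k$ minus its best linear prediction from
$Y_1,\dots,Y_{k-1}$, so that $\mathrm{Var}\,Q'_k=B_k$. Let $\Theta$ be the
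symmetrized covariance of $Q'$, with eigenvalues
$\theta_1\leq\dots\leq\theta_K$. It has three properties.

(a) By Hadamard's inequality, $\det\Theta\leq\prod_kB_k$.

(b) Each $Q'_k$ contains $\sqrt{1-\eta}$ times the $p$ quadrature of the
vacuum that enters through its own loss. These quadratures have zero
symmetrized covariance with each other and with all remaining terms of
$Q'$. Hence $\theta_1\geq1-\eta$.

(c) The $Y_j$ commute, so $[Y_j,Q'_k]=2i\delta_{jk}$. The uncertainty
relation gives $(u^T\Gamma u)(v^T\Theta v)\geq(u^Tv)^2$ for all real
vectors $u,v$. Taking $v=\Theta^{-1}u$ shows that $\Gamma\geq\Theta^{-1}$.
Hence $\lambda_j\geq1/\theta_j$ for every $j$.

We apply (c) to all eigenvalues except the largest, and then use (b):
\begin{equation}
\det\Gamma\geq\lambda_1\prod_{j\geq2}\frac1{\theta_j}
=\frac{\lambda_1\theta_1}{\det\Theta}
\geq\frac{(1-\eta)\lambda_1}{\det\Theta}.
\end{equation}
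By (a) and the inequality $t\leq e^{t-1}$, it follows that
$(1-\eta)\lambda_1\leq\prod_kA_kB_k\leq e^S$. Equation~(\ref{lam}) becomes
\begin{equation}\label{b1}
1-F/I^q\geq(1-\eta)^2e^{-S}.
\end{equation}

For the bound at fixed $K$, note that
$\lambda_1(1-\eta)^{K-1}\leq\det\Gamma$. Since $B_k\geq1-\eta$, we have
$\sum_kA_k\leq S+K(1+\eta)$. The arithmetic-geometric mean inequality
gives $\det\Gamma\leq(1+\eta+S/K)^K$, and hence
\begin{equation}\label{b2}
1-F/I^q\geq\Big(\frac{1-\eta}{1+\eta+S/K}\Big)^K .
\end{equation}

\subsection{Outcome-dependent settings}

Return to a general receiver, and condition on its random numbers. By
induction on $k$, its state given the earlier outcomes is Gaussian. The
covariance of this state depends only on the settings used so far. So does
the derivative of its mean with respect to $\phi$, at fixed earlier
outcomes. Indeed, Gaussian channels and Gaussian conditioning act affinely
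on the mean, with linear parts determined by the settings. A displacement
only adds a term that has no explicit dependence on $\phi$.

Thus $Y_k$ is conditionally Gaussian, with variance $A_k$ and with a mean
of slope $c_k$. The numbers $A_k,B_k,c_k$ are those of the fixed receiver
that uses the sequence $s$ of settings actually realized. By the chain
rule, the Fisher information of the whole record is
\begin{equation}
F=\Big\<\sum_kc_k^2/A_k\Big\>=\<F(s)\>,
\end{equation}
where $F(s)$ is the information of that fixed receiver and the average is
over $s$.

Given the earlier outcomes, the $k$th mode holds at least $(A_k+B_k-2)/4$
photons after the loss. Hence $\<S(s)\>\leq4\eta E$. The right-hand sides
of Eqs.~(\ref{b1}) and (\ref{b2}) are convex and decreasing in $S\geq0$.
Jensen's inequality and the Cram\'er--Rao bound $\delta\phi^{-2}\leq F$
then prove Eq.~(\ref{adapt}). Together with Eq.~(\ref{hom}), this gives
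Eq.~(\ref{gap}).

\section{Bounds for arbitrary receivers}\label{s:univ}

We now allow any quantum channel at each step. Let the input state depend
on a random parameter $z$, and let $E$ be averaged over $z$. We first show
that the mutual information between $z$ and the record of outcomes obeys
\begin{equation}\label{MI}
\mathcal I\leq C\eta E .
\end{equation}
The constants $C$ are the known capacities per photon of homodyne
detection and of the thermal channel \cite{Hall,Ding}. We include the
argument to show that they apply with memory and feedback.

Suppose a detector receives a state with $\bar n$ mean photons. Let $q$ be
its outcome distribution, and $q_0$ the distribution for a vacuum input.
We claim that the relative entropy satisfies
$\mathcal D(q\|q_0)\leq C\eta\bar n$.

For a homodyne detector, $q_0$ is the standard Gaussian. Let $q'$ be the
distribution of the conjugate quadrature $Q$ after the loss. By
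Eq.~(\ref{eur}),
\begin{equation}
\mathcal D(q\|q_0)+\mathcal D(q'\|q_0)
=\ln2\pi+\tfrac12\<Y^2+Q^2\>-h(Y)-h(Q)\leq2\eta\bar n ,
\end{equation}
where we used $\<Y^2+Q^2\>=4\eta\bar n+2$. The second term on the left is
nonnegative, so the claim holds with $C=2$.

For a detector with background, let $\sigma$ be the state after the loss.
Let $\tau$ be the thermal state with $n_b$ photons, which results from a
vacuum input. Then $-\ln\tau=\ln(1+n_b)+a^\dag a\ln(1+1/n_b)$, and
$\sigma$ has $\eta\bar n+n_b$ photons. Writing $H$ for the von Neumann
entropy, we find
\begin{equation}
\mathcal D(q\|q_0)\leq\mathcal D(\sigma\|\tau)
=H(\tau)-H(\sigma)+\eta\bar n\ln(1+1/n_b)\leq\eta\bar n\ln(1+1/n_b).
\end{equation}
The first step is data processing, and the last uses Eq.~(\ref{moe}).

Let $\mathcal P_z$ be the law of the record given $z$. Let $\mathcal P_0$
be its law when every detector receives the vacuum, with the same rule for
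choosing the measurements. Then
$\mathcal I\leq\<\mathcal D(\mathcal P_z\|\mathcal P_0)\>$. The chain rule
expresses this average as a sum of one term per detector use, conditioned
on $z$ and on the earlier outcomes. Applying the claim to each term proves
Eq.~(\ref{MI}).

\emph{Added noise.} Take as input a squeezed state with $x$ variance $v<V$
and mean $\<x\>=z$, where $z$ is a centered Gaussian of variance $W=V-v$.
The average input has $\<x^2\>=V$. By linearity, the average cost is at
most $E$ and $\<\tilde x^2\>\leq V+\nu$. Unbiasedness gives
$\<\tilde xz\>=W$. The best linear estimate of $z$ from $\tilde x$
therefore has mean square error at most
\begin{equation}
W-\frac{W^2}{V+\nu}=W\,\frac{v+\nu}{V+\nu}.
\end{equation}
Since a Gaussian has the largest entropy for a given second moment,
$\mathcal I\geq\frac12\ln[(V+\nu)/(v+\nu)]$. Letting $v\to0$ and using
Eq.~(\ref{MI}) proves Eq.~(\ref{univ}).

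\emph{Unknown phase.} Let $z=\phi$ be uniform on the circle, with the error
of the estimate reduced to $[-\pi,\pi)$. The same entropy bound gives
$\mathcal I\geq\ln2\pi-\frac12\ln(2\pi e\,\delta\phi^2)$. With $C=2$,
Eq.~(\ref{MI}) proves Eq.~(\ref{globlow}). In particular,
$\delta\phi^2=O(1/N)$ requires $E\geq[\ln N-O(1)]/(4\eta)$.

\section{Adaptive protocol}\label{s:glob}

We prove Eq.~(\ref{glob}) with a rough first stage followed by an accurate
second one, as in \cite{Spag}. Fix $\xi$ and $\eta$, let $N$ be large, and
put $L=\ln N$. Every measurement uses the loop with homodyne detectors. By
Sec.~\ref{s:sens}, for sufficiently large $K$ it adds Gaussian noise of
variance $\nu$ at a cost of at most
\begin{equation}\label{cost}
1+\frac{\ln(1+V/\nu)}{4\eta}.
\end{equation}

(I) Send two coherent pulses, each of which has $L^3$ photons after the
sample. Measure $x$ on the first and $p$ on the second, with $V=4L^3+1$
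and $\nu=1$. The two results form the vector
$2L^{3/2}(\cos\phi,\sin\phi)$, plus isotropic Gaussian noise of variance
$2$ per component. Let $\phi_1$ be the argument of this vector, and let
$\chi=\phi-\phi_1$, reduced to $[-\pi,\pi)$.

Define $\chi_0\in(0,\pi/2)$ by $\sin\chi_0=\sqrt2/L$. The event
$|\chi|>\chi_0$ requires a noise vector longer than $2L^{3/2}\sin\chi_0$.
Its probability is therefore at most $\exp(-L^3\sin^2\chi_0)=N^{-2}$.

(II) Send a phase-squeezed pulse with $e^{2r}=L$ and
$\alpha^2=N-2L^3/\xi-\sinh^2r$, so that $N$ photons are used in total.
Measure the quadrature orthogonal to the direction $\phi_1$. Its mean is
$c\sin\chi$, with $c=2\sqrt\xi\,\alpha$. Its variance is at most
$1-\xi+1/L+L\sin^2\chi$. For large $N$ its second moment is below $5N$ for
every $\chi$, so we take $V=5N$ and $\nu=1/L$.

Divide the result by $c$, clip it to $[-\sin\chi_0,\sin\chi_0]$, and add
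its arcsine to $\phi_1$. If $|\chi|\leq\chi_0$, the total noise variance
is at most $1-\xi+4/L$, and clipping cannot increase the error. On the
clipping interval the arcsine has slope at most $1/\cos\chi_0$. If
$|\chi|>\chi_0$, the error is at most $\pi$. For every $\phi$ we obtain
\begin{equation}
\delta\phi^2\leq\frac{1-\xi+4/L}{4\xi\alpha^2(1-2/L^2)}+\frac{\pi^2}{N^2}
=\frac{1-\xi+o(1)}{4\xi N}.
\end{equation}
By Eq.~(\ref{cost}), the total cost is at most
\begin{equation}
3+\frac{2\ln(4L^3+2)+\ln(1+5NL)}{4\eta}=\frac{\ln N+O(\ln\ln N)}{4\eta}.
\end{equation}

\section{Modeling the loop}\label{s:loop}

\emph{Stored energy.} The feedback displacement does not change $p$.
Averaged over the outcomes, one pass maps $\<p^2\>$ to
$(\<p^2\>+\kappa^2)/G$. At the start of every pass we therefore have
\begin{equation}
\<x^2\>\leq V,\qquad
\<p^2\>\leq\max\Big\{\<p^2\>_{\rm in},\ \frac{\kappa^2}{G-1}\Big\}.
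\end{equation}
With homodyne detectors, $\kappa^2/(G-1)=1/(\eta V)$. At fixed $n$ and $b$,
neither bound depends on $K$. For a probe of finite energy, the deficit can
thus be made arbitrarily small while the mean energy in the loop stays
bounded.

\emph{Loss in the loop.} Let each pass end with a loss $\ell$. Keep $w$ as
before, set $G'=(1-\ell/V)G$, and assume $G'>1$. Operate the single-mode
OPA at power gain $G'/(1-\ell)$. The distribution of $x$ still evolves on
its own, now according to
\begin{equation}
u_{k+1}=\sqrt{G'}\,(u_k-wy_k)+\zeta_k ,
\end{equation}
where the $\zeta_k$ are independent centered Gaussian variables of variance
$\ell$.

By Sec.~\ref{s:sens}, $m_k\leq V$ implies $\<(u_k-wy_k)^2\>\leq V/G$. Hence
$m_{k+1}\leq G'V/G+\ell=V$, and the bound on the cost per pass is
unchanged. The estimate $\hat x=w\sum_kG'^{-k/2}y_k$ satisfies
\begin{equation}
\hat x-u_0=\sum_{k=0}^{K-1}G'^{-(k+1)/2}\zeta_k-G'^{-K/2}u_K .
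\end{equation}
The triangle inequality gives
\begin{equation}
\<(\hat x-u_0)^2\>^{1/2}\leq\sqrt{\frac{\ell}{G'-1}}+\sqrt{V\,G'^{-K}} .
\end{equation}
The first term is the floor quoted in the main text. The second still
decreases exponentially with the number of passes.

\appendix
\section{Mathematical relations}

\textbf{\textsl{Gaussian states.}} -- A Gaussian state with mean
$\mu(\phi)$ and fixed covariance $\Sigma$, in units where the vacuum has
$\Sigma=1$, has \cite{Monr}
\begin{equation}\label{qfi}
I^q=\mu'^T\Sigma^{-1}\mu' .
\end{equation}

\textbf{\textsl{Entropic uncertainty.}} -- For any single-mode state of
finite energy, the differential entropies of two conjugate quadratures obey
\cite{BBM}
\begin{equation}\label{eur}
h(x)+h(p)\geq\ln(2\pi e).
\end{equation}
The inequality extends from pure to mixed states by concavity of $h$.

\textbf{\textsl{Minimum output entropy.}} -- For a thermal loss channel
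$\mathcal L$ and any input $\rho$ \cite{GHG},
\begin{equation}\label{moe}
H(\mathcal L[\rho])\geq H(\mathcal L[\,|0\>\<0|\,]).
\end{equation}

\end{document}
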